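\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref*{main}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{nt}[thm]{Notation}

\newcommand{\W}{\mathrm{W}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\KVA}{\mathrm{KVA}}
\newcommand{\PVA}{\mathrm{PVA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\hm}{\widehat{m}}

\title{A Short Proof of the Indecomposability of Virtual Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Gavazzi proved that the virtual Artin group $\VA[\Gamma]$ of a connected Coxeter graph $\Gamma$ is not a direct product of two proper subgroups. We give a short proof using reduced products in amalgams. It treats all connected Coxeter graphs, finite or countable, in the same way. It also shows more: two non-trivial normal subgroups of $\VA[\Gamma]$ never commute, and the same holds in the pure virtual Artin group and in every subgroup of finite index.

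\medskip
{\footnotesize
\noindent\emph{2020 Mathematics Subject Classification.} 20F36, 20E06.

\noindent\emph{Key words.} Virtual Artin groups, direct products, amalgamated products, normal subgroups.}
\end{abstract}

\section*{Introduction}

We call a group \emph{indecomposable} if, whenever it is written as a direct product $H\times L$, one of the factors is trivial. The two factors of a direct product are normal subgroups which \emph{commute}, meaning that $hl=lh$ for all $h\in H$ and $l\in L$. So a group is indecomposable as soon as no two of its non-trivial normal subgroups commute. This is the criterion that we will use.

Infinite irreducible Coxeter groups are indecomposable by work of Paris \cite{Par07} and Nuida \cite{Nui06}, and so are irreducible Artin groups of spherical type \cite{Par04}. This note concerns the virtual Artin groups of Bellingeri, Paris and Thiel, a family which includes the virtual braid groups.

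Let $(m_{s,t})_{s,t\in S}$ be a Coxeter matrix on a countable set $S$. Its Coxeter graph $\Gamma$ has vertex set $S$, with an edge labeled $m_{s,t}$ between $s$ and $t$ whenever $m_{s,t}\geq 3$. We write $\W[\Gamma]$ for its Coxeter group.

\begin{defn*}[\cite{BPT23}]
The \emph{virtual Artin group} $\VA[\Gamma]$ has generators $\sigma_s,\tau_s$ for $s\in S$. Its relations are $\tau_s^2=\id$ for $s\in S$ and, for all $s\neq t$ with $m=m_{s,t}<\infty$,
\[
\underbrace{\cdots\sigma_t\sigma_s}_{m}=\underbrace{\cdots\sigma_s\sigma_t}_{m},\qquad
\underbrace{\cdots\tau_t\tau_s}_{m}=\underbrace{\cdots\tau_s\tau_t}_{m},\qquad
\underbrace{\cdots\tau_s\tau_t}_{m-1}\,\sigma_s=\sigma_r\,\underbrace{\cdots\tau_s\tau_t}_{m-1}.
\]
Here the braced words are alternating, and $r=s$ for even $m$, while $r=t$ for odd $m$.
\end{defn*}

Our aim is to reprove the main result of \cite{Gav25}.

\begin{mainthm}[Gavazzi]
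The group $\VA[\Gamma]$ is indecomposable for every connected Coxeter graph $\Gamma$.
\end{mainthm}

The proof in \cite{Gav25}, the only earlier one that we know of, starts from the splitting $\VA[\Gamma]=\KVA[\Gamma]\rtimes\W[\Gamma]$, where $\KVA[\Gamma]$ is the Artin group of a graph $\hGamma$ whose vertices are the roots of $\W[\Gamma]$. When $\hGamma$ is finite, it shows that $\KVA[\Gamma]$ is indecomposable by finding an element with cyclic centralizer. It reaches infinite $\hGamma$ through filtrations, colored Artin groups and the Godelle--Paris retractions. It then passes to $\VA[\Gamma]$ using quasi-centers and the theorems of Paris and Nuida, with a separate argument when $\W[\Gamma]$ has non-trivial center.

These steps become unnecessary if one works with commuting normal subgroups instead of direct factors. Two such subgroups can simply be intersected with $\KVA[\Gamma]$, so the direct decompositions of $\W[\Gamma]$ play no role. Inside $\KVA[\Gamma]$, we take a non-trivial element in each subgroup and conjugate the two by powers of generators until their commutator is a reduced product in an amalgam. Besides the faithfulness of the canonical representation of $\W[\Gamma]$, we quote three results: the presentation of $\KVA[\Gamma]$, Van der Lek's theorem on standard parabolic subgroups, and the normal form theorem for amalgams. All three are also used in \cite{Gav25}.

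Several ideas come from earlier work. Splitting $\KVA[\Gamma]$ along edges labeled $\infty$ is a technique of \cite{BP20,BPT23,Gav25}. Leite and Ocampo \cite{LO26} also use it, to study abelian normal subgroups of virtual braid groups. The fact that these edges connect $\hGamma$ is due to Gavazzi, and we reprove it as Lemma \ref{connected}. Conjugating an element of an amalgam in order to control its first and last factors is a standard ping-pong device. Finally, when $\hGamma$ is finite, Proposition \ref{kernel} is close to the results of Charney and Morris-Wright \cite{CMW19} and of Kato and Oguni \cite{KO24}. They obtain acylindrical hyperbolicity of Artin groups, with consequences for centers and direct products, from actions on CAT(0) cube complexes. We do not use those results.

Section \ref{prelim} states the quoted results. Section \ref{infty} treats subgroups of $\KVA[\Gamma]$, and Section \ref{central} contains the lemma that reduces the problem to this case. Theorem \ref{main} is proved in Section \ref{indec}, and Section \ref{aut} recovers its application to automorphisms. The graph $\Gamma$ is assumed to be connected except in Section \ref{aut}.

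\section{Preliminaries}\label{prelim}

\subsection{Virtual Artin groups}

Everything in this subsection is in \cite[Section 2]{BPT23}, where $S$ is allowed to be countable; we only rescale the bilinear form. Let $V$ be the real vector space with basis $\{\alpha_s\mid s\in S\}$, equipped with the symmetric bilinear form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{s,t})$, where $\pi/\infty=0$. The formula $s(v)=v-2\langle v,\alpha_s\rangle\alpha_s$ defines a faithful action of $\W[\Gamma]$ on $V$ that preserves the form. The set of \emph{roots} is
\[
\Phi=\{w(\alpha_s)\mid w\in\W[\Gamma],\ s\in S\}.
\]
It spans $V$, it is stable under $\beta\mapsto-\beta$, and $\langle\beta,\beta\rangle=1$ for every root $\beta$.

For distinct roots $\beta,\gamma$, put $\hm_{\beta,\gamma}=m_{s,t}$ if $(\beta,\gamma)=(w(\alpha_s),w(\alpha_t))$ for some $w\in\W[\Gamma]$ and $s,t\in S$ with $m_{s,t}<\infty$. Otherwise put $\hm_{\beta,\gamma}=\infty$, and call $\{\beta,\gamma\}$ an \emph{$\infty$-edge}. These numbers define a Coxeter graph $\hGamma$ with vertex set $\Phi$.

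Let $\KVA[\Gamma]$ be the kernel of the homomorphism $\VA[\Gamma]\to\W[\Gamma]$ given by $\sigma_s\mapsto\id$ and $\tau_s\mapsto s$. This homomorphism has the section $s\mapsto\tau_s$, through which we view $\W[\Gamma]$ as a subgroup of $\VA[\Gamma]$. Thus $\VA[\Gamma]=\KVA[\Gamma]\rtimes\W[\Gamma]$.

\begin{thm}[{\cite[Lemma 2.2 and Theorem 2.3]{BPT23}}]\label{bpt}
For a root $\beta=w(\alpha_s)$, the element $\delta_\beta=w\sigma_sw^{-1}$ depends only on $\beta$. The group $\KVA[\Gamma]$ is the Artin group of $\hGamma$ on the generators $\delta_\beta$. That is, its defining relations are $\delta_\beta\delta_\gamma\cdots=\delta_\gamma\delta_\beta\cdots$, with $\hm_{\beta,\gamma}$ letters on each side, for all $\beta\neq\gamma$ with $\hm_{\beta,\gamma}<\infty$.
\end{thm}

In particular, $w\delta_\beta w^{-1}=\delta_{w(\beta)}$ for all $w\in\W[\Gamma]$ and $\beta\in\Phi$.

\subsection{Parabolic subgroups and amalgamated products}

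We abbreviate $K=\KVA[\Gamma]$. For $X\subset\Phi$, let $K_X$ be the subgroup generated by $\{\delta_\beta\mid\beta\in X\}$. The next theorem holds in every Artin group; short proofs are given in \cite[Propositions 2.11 and 2.12]{GGP26}.

\begin{thm}[Van der Lek \cite{vdL83}]\label{lek}
For $X,Y\subset\Phi$, the subgroup $K_X$ is the Artin group of the full subgraph of $\hGamma$ on $X$, and $K_X\cap K_Y=K_{X\cap Y}$.
\end{thm}

This is usually stated in finite rank. The general case follows, because an equality between two words uses only finitely many generators and relations.

We say that $g\in K$ \emph{involves} the root $\beta$ if $g\notin K_{\Phi\setminus\{\beta\}}$. Theorem \ref{lek} has two immediate consequences.
\begin{itemize}
\item[(P1)] \emph{Every $g\neq\id$ in $K$ involves some root.} Choose a minimal finite set $X$ with $g\in K_X$, and take $\beta\in X$. If $g$ did not involve $\beta$, it would lie in $K_{X\setminus\{\beta\}}$.
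\item[(P2)] \emph{For $i\neq0$, the element $\delta_\beta^i$ involves $\beta$.} Indeed, $K_{\{\beta\}}$ is infinite cyclic and meets $K_{\Phi\setminus\{\beta\}}$ trivially.
\end{itemize}

\begin{nt}\label{split}
Given an $\infty$-edge $\{\beta,\gamma\}$, we set
\[
A=K_{\Phi\setminus\{\gamma\}},\qquad B=K_{\Phi\setminus\{\beta\}},\qquad C=A\cap B=K_{\Phi\setminus\{\beta,\gamma\}}.
\]
No defining relation of $K$ contains both $\delta_\beta$ and $\delta_\gamma$, so comparing presentations gives $K=A*_CB$. By (P2), we have $\delta_\beta^i\in A\setminus C$ and $\delta_\gamma^i\in B\setminus C$ for all $i\neq0$.
\end{nt}

A product $x_1\cdots x_n$ with $n\geq1$ is \emph{reduced}, of \emph{length} $n$, if its factors lie alternately in $A\setminus C$ and in $B\setminus C$. We use the normal form theorem as follows.

\begin{thm}[{\cite[Section I.1.2]{Ser80}}]\label{nf}
Every element of $A*_CB$ outside $C$ can be written as a reduced product. A reduced product of length at least $2$ lies neither in $A$ nor in $B$.
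\end{thm}

\section{Infinity-connection and subgroups of \texorpdfstring{$\KVA[\Gamma]$}{KVA}}\label{infty}

The goal of this section is the following statement.

\begin{prop}\label{kernel}
Let $H$ and $L$ be non-trivial subgroups of $K$, each normalized by some non-zero power of every $\delta_\beta$. Then $H$ and $L$ do not commute.
\end{prop}

We need two lemmas. The first is \cite[Proposition 3.2]{Gav25}, and it is the only place where the connectedness of $\Gamma$ enters.

\begin{lem}\label{connected}
For every root $\beta$, the pair $\{\beta,-\beta\}$ is an $\infty$-edge. Any two roots are joined by a path of $\infty$-edges.
\end{lem}

\begin{proof}
If $\beta\neq\gamma$ and $\hm_{\beta,\gamma}<\infty$, then $\langle\beta,\gamma\rangle=-\cos(\pi/\hm_{\beta,\gamma})$ lies in $(-1,0]$. Hence two distinct roots form an $\infty$-edge if they are opposite, or if their product is positive. If $\langle\beta,\gamma\rangle\neq0$, then $\beta$ has positive product with $\gamma$ or with $-\gamma$, so $\beta$ and $\gamma$ are joined by a path of $\infty$-edges.

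Now $\langle\alpha_s,\alpha_t\rangle\neq0$ whenever $s$ and $t$ are adjacent in the connected graph $\Gamma$, so all the $\alpha_s$ are joined to each other. Every root $\beta$ is joined to one of them, since $\langle\beta,\beta\rangle=1$ forces $\langle\beta,\alpha_s\rangle\neq0$ for some $s$.
\end{proof}

\begin{lem}\label{conjugate}
Let $\{\beta,\gamma\}$ be an $\infty$-edge, with $A,B,C$ as in Notation \ref{split}, and let $g\in K$ involve $\beta$. For all but at most two integers $i$, the element $\delta_\gamma^i\,g\,\delta_\gamma^{-i}$ is a reduced product that begins and ends in $B\setminus C$, and it involves $\gamma$.
\end{lem}

\begin{proof}
Since $g\notin B$, we can write $g=b\,u\,b'$, where $b,b'\in B$ and $u$ is a reduced product that begins and ends in $A\setminus C$. Then
\[
\delta_\gamma^i\,g\,\delta_\gamma^{-i}=(\delta_\gamma^i b)\;u\;(b'\delta_\gamma^{-i}).
\]
No non-zero power of $\delta_\gamma$ lies in $C$, so each of the two elements in parentheses lies in $C$ for at most one value of $i$. For every other $i$, the right-hand side is reduced, has length at least $3$, and begins and ends in $B\setminus C$. By Theorem \ref{nf} it is not in $A$, which means that it involves $\gamma$.
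\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Infinitely many powers of each $\delta_\gamma$ normalize $H$. So if the element $g$ of Lemma \ref{conjugate} lies in $H$, we can choose its conjugate in $H$ as well. Hence, if some element of $H$ involves one end of an $\infty$-edge, then some element of $H$ involves the other end. By (P1) and Lemma \ref{connected}, every root is involved in some element of $H$. The same holds for $L$.

Fix an $\infty$-edge $\{\beta,\gamma\}$. Applying Lemma \ref{conjugate} to an element of $H$ that involves $\beta$, we get a reduced product $h\in H$ that begins and ends in $B\setminus C$. Exchanging the roles of $\beta$ and $\gamma$, we get a reduced product $l\in L$ that begins and ends in $A\setminus C$. Then $hlh^{-1}l^{-1}$ is a reduced product of length at least $4$, so it is non-trivial by Theorem \ref{nf}.
\end{proof}

\section{Centralizer of \texorpdfstring{$\KVA[\Gamma]$}{KVA}}\label{central}

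To pass from $K$ to $\VA[\Gamma]$, we need one more computation with reduced products.

\begin{lem}\label{centralizer}
If $g\in\VA[\Gamma]$ commutes with some non-zero power of every $\delta_\beta$, then $g\in K$.
\end{lem}

\begin{proof}
Write $g=kw$ with $k\in K$ and $w\in\W[\Gamma]$, and suppose that $w\neq\id$. By faithfulness, there is a root $\beta$ with $w(\beta)\neq\beta$. We use Notation \ref{split} with $\gamma=-\beta$. Let $a=\delta_\beta^p\in A\setminus C$ and $b=\delta_{-\beta}^q\in B\setminus C$ be powers that commute with $g$. Then
\[
k^{-1}ak=waw^{-1}=\delta_{w(\beta)}^p\in B,\qquad\qquad
k^{-1}bk=wbw^{-1}=\delta_{-w(\beta)}^q\in A.
\]
If $k\in C$, then $k^{-1}ak\in A\setminus C$, which is disjoint from $B$. So $k$ is a reduced product. If it begins in $B\setminus C$, then $k^{-1}ak$ is reduced of length at least $3$. If it begins in $A\setminus C$, then $k^{-1}bk$ is reduced of length at least $3$. Both cases contradict Theorem \ref{nf}. Hence $w=\id$.
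\end{proof}

\section{Indecomposability of \texorpdfstring{$\VA[\Gamma]$}{VA}}\label{indec}

We now combine the two preceding sections. Only the case $G=\VA[\Gamma]$ of the next statement is needed for Gavazzi's theorem, but the general case has the same proof.

\begin{thm}\label{strong}
Let $\Gamma$ be a connected Coxeter graph, and let $G$ be a subgroup of $\VA[\Gamma]$ that contains a non-zero power of every $\delta_\beta$. Then two non-trivial normal subgroups of $G$ never commute.
\end{thm}

\begin{proof}
Let $H$ and $L$ be non-trivial normal subgroups of $G$, and take $g\neq\id$ in $H$. If $g\notin K$, then by Lemma \ref{centralizer} it fails to commute with some power $\delta_\beta^n\in G$, and their commutator is a non-trivial element of $H\cap K$. So $H\cap K\neq\{\id\}$ whether or not $g\in K$, and likewise $L\cap K\neq\{\id\}$. Both intersections are normal in $G$, so they do not commute by Proposition \ref{kernel}.
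\end{proof}

\begin{thm}[Gavazzi]\label{main}
The group $\VA[\Gamma]$ is indecomposable for every connected Coxeter graph $\Gamma$.
\end{thm}

\begin{proof}
If $\VA[\Gamma]=H\times L$, then $H$ and $L$ are commuting normal subgroups. By Theorem \ref{strong}, one of them is trivial.
\end{proof}

Recall that the \emph{pure virtual Artin group} $\PVA[\Gamma]$ is the kernel of the homomorphism $\VA[\Gamma]\to\W[\Gamma]$ that sends both $\sigma_s$ and $\tau_s$ to $s$.

\begin{cor}\label{subgroups}
Let $\Gamma$ be connected, and let $G$ be $\KVA[\Gamma]$, $\PVA[\Gamma]$, or a finite index subgroup of $\VA[\Gamma]$. Then $G$ is indecomposable, and every non-trivial normal subgroup of $G$ has trivial centralizer in $G$.
\end{cor}

\begin{proof}
The group $\KVA[\Gamma]$ contains every $\delta_\beta$, the group $\PVA[\Gamma]$ contains every $\delta_\beta^2$, and a finite index subgroup contains a non-zero power of every element. So Theorem \ref{strong} applies. For the last assertion, note that the centralizer of a normal subgroup is again normal.
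\end{proof}

This contains the triviality of the center of $\VA[\Gamma]$ for connected $\Gamma$ \cite{BPT23}, as well as the indecomposability of $\KVA[\Gamma]$ and the triviality of its centralizer \cite{Gav25}.

\section{Automorphism group}\label{aut}

The results of \cite[Section 6]{Gav25} also follow quickly from Theorem \ref{strong}. Suppose that $\Gamma$ has connected components $\Gamma_1,\ldots,\Gamma_k$, and put $G_i=\VA[\Gamma_i]$. The presentation shows that $\VA[\Gamma]=G_1\times\cdots\times G_k$.

\begin{cor}[Gavazzi]
The non-trivial indecomposable direct factors of $\VA[\Gamma]$ are exactly $G_1,\ldots,G_k$. Consequently, every automorphism of $\VA[\Gamma]$ permutes them, and $\Aut(G_1)\times\cdots\times\Aut(G_k)$ is normal and of finite index in $\Aut(\VA[\Gamma])$.
\end{cor}

\begin{proof}
Let $\VA[\Gamma]=H\times L$. For each $i$, the projections of $H$ and $L$ to $G_i$ are commuting normal subgroups, so one of them is trivial. Let $I$ be the set of indices for which the projection of $L$ is trivial. Then $H\subset\prod_{i\in I}G_i$ and $L\subset\prod_{i\notin I}G_i$, and both inclusions are equalities because $HL=\VA[\Gamma]$. Together with Theorem \ref{main}, this proves the first assertion. We obtain a homomorphism $\Aut(\VA[\Gamma])\to\mathfrak{S}_k$, whose kernel is $\Aut(G_1)\times\cdots\times\Aut(G_k)$.
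\end{proof}

\end{document}
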